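\documentclass[11pt,leqno]{article}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\numberwithin{equation}{section}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\e{\varepsilon}
\newcommand\dd{\,{\rm d}}
\newcommand\gin{g_{\rm in}}
\newcommand\vin{v_{\rm in}}
\newcommand\cN{\mathcal N}
\newcommand\cD{\mathcal D}
\newcommand\cY{\mathcal Y}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{The exact convergence rate in the nonrelativistic limit of the cubic Klein-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, for each initial datum, the size of the error in the Schr\"odinger approximation of the real cubic Klein-Gordon equation in $\R^3$ as the speed of light $1/\e$ tends to infinity. Let the Schr\"odinger datum $\gin$ belong to $H^s$ with $s\ge\frac12$, and let $\frac12-s<\sigma\le s$. Then the largest $H^\sigma$ error up to time $T$ is bounded above and below by multiples of $\|\min\{1,\e^2(1+T)\la\nabla\ra^4\}\gin\|_{H^\sigma}$, for $T$ bounded away from zero. This holds for both signs of the nonlinearity, on compact subintervals of the lifespan of the Schr\"odinger solution, and for all times if that solution scatters. Consequently the rate $(1+t)\e^2$ holds if and only if $\gin\in H^{\sigma+4}$, and the rate $(1+t)\e$ holds if and only if $\gin\in B^{\sigma+2}_{2,\infty}$. We also identify the leading term of the error for rough data and for large times. Two counterexamples show that the upper bound is false at the endpoint $(\sigma,s)=(0,\frac12)$, and that scattering cannot be replaced by global existence.
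\end{abstract}

{\bf Keywords}: cubic Klein-Gordon equation; nonrelativistic limit; two-sided error estimates; critical regularity.

\section{Introduction}

\subsection{Setting}

We consider real-valued solutions of the cubic Klein-Gordon equation
\begin{equation}\label{KG}
\e^2\partial_{tt}u_\e-\Delta u_\e+\e^{-2}u_\e+\lambda u_\e^3=0,\qquad u_\e(0)=\phi,\quad \partial_tu_\e(0)=\e^{-2}\psi,
\end{equation}
where $x\in\R^3$, $0\ne\lambda\in\R$, and $\e\in(0,1]$ is the inverse of the speed of light. In the nonrelativistic limit $\e\to0$ the solution is approximated by
\[
u_0:=e^{i\theta}g+e^{-i\theta}\bar g,\qquad \theta:=t/\e^2,
\]
where $g$ solves the cubic Schr\"odinger equation
\begin{equation}\label{NLS}
2i\partial_tg-\Delta g+3\lambda|g|^2g=0,\qquad g(0)=\gin:=\frac{\phi-i\psi}2 .
\end{equation}

Convergence in the energy space on bounded time intervals was established by Machihara, Nakanishi and Ozawa \cite{MNO02} and by Masmoudi and Nakanishi \cite{MN02}. Nakanishi \cite{Nak02} treated the limit of the scattering theory. The computations in \cite{BZ19,SZ20} suggested an error $(1+t)\e^2$ for smooth data and $(1+t)\e$ for rougher data. For $\lambda>0$ and $\phi,\psi\in H^s\cap L^1$, Bao, Lu and Zhang \cite[Theorem 1.4]{BLZ} proved
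\begin{equation}\label{BLZ}
\begin{aligned}
\|(u_\e-u_0)(t)\|_{H^{s-8}}&\lesssim(1+t)\e^2 &&\text{for } t\lesssim\e^{-1}, &&\text{if } s>\tfrac{19}2,\\
\|(u_\e-u_0)(t)\|_{H^{s-4}}&\lesssim(1+t)\e &&\text{for } t\lesssim\e^{-1/2}, &&\text{if } s>\tfrac{11}2.
\end{aligned}
\end{equation}
For $\lambda<0$ they obtained the same orders on bounded time intervals.

The closest work to ours is that of Lei and Wu \cite{LW}. For $\lambda>0$ they proved
\begin{equation}\label{LW}
\|(u_\e-u_0)(t)\|_{L^2}\lesssim\e^2+(\e^2t)^{\alpha/4}\quad\text{for all }t\ge0,\qquad\text{if }\phi,\psi\in H^\alpha,\ 2\le\alpha\le4,
\end{equation}
and they remarked that the argument extends to $\alpha\ge1$. They also gave examples of sharpness, with a logarithmic loss in the nonsmooth case. Shen, Wang and Zheng \cite{SWZ} obtained the analogue of \eqref{LW} at the next order. If $\e^2\partial_{tt}g$ is kept in \eqref{NLS}, one gets a different, $\e$-dependent profile. Its $L^2$ error is $O(\e^2)$ uniformly in time for $H^2$ data and $\lambda>0$, by \cite{LW} in two dimensions and by Li, Li and Yang \cite{LLY} in three.

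These results give upper bounds for classes of data and lower bounds for particular examples. Here we find the order of $u_\e-u_0$ for each datum, for both signs of $\lambda$, and down to the scaling-critical regularity $H^{1/2}$, below which \eqref{NLS} is ill-posed \cite{CCT}.

\subsection{Main results}

Unless stated otherwise, we assume
\begin{equation}\label{ass1}
\phi,\psi\in H^s(\R^3),\quad(\phi,\psi)\ne(0,0),\qquad s\ge\tfrac12,\qquad\tfrac12-s<\sigma\le s.
\end{equation}
The error will be measured in $H^\sigma$. We first recall the Cauchy theory of \eqref{NLS}; see \cite{CW,Tao}.

\begin{proposition}[Local well-posedness]
Equation \eqref{NLS} has a unique maximal solution $g\in C([0,T^*);H^s)\cap L^5_{\rm loc}([0,T^*);L^5)$. One has $g\in L^5([0,T^*)\times\R^3)$ if and only if $g$ scatters, that is, $T^*=\infty$ and $e^{it\Delta/2}g(t)$ converges in $H^s$ as $t\to\infty$.
\end{proposition}

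Let $Q\in H^1$ be the positive radial solution of $-\Delta Q+Q=Q^3$, and put $\mathcal H(f)=\frac12\|\nabla f\|_{L^2}^2-\frac14\|f\|_{L^4}^4$.

\begin{proposition}[Scattering]\label{prop-scat}
The solution $g$ scatters in each of the following cases.
\begin{itemize}
\item[(i)] $\|\gin\|_{H^{1/2}}$ is small \cite{CW}.
\item[(ii)] $\lambda>0$ and $s>\frac45$ \cite{CKSTT}. The recent preprints \cite{SuZ} and \cite{CSSWZ} extend this to $s>\frac12$, and to $s=\frac12$ for radial data, respectively.
\item[(iii)] $\lambda<0$, and $f=\sqrt{3|\lambda|}\,\gin\in H^1$ satisfies $\|f\|_{L^2}^2\mathcal H(f)<\|Q\|_{L^2}^2\mathcal H(Q)$ and $\|f\|_{L^2}\|\nabla f\|_{L^2}<\|Q\|_{L^2}\|\nabla Q\|_{L^2}$ \cite{DHR}.
\end{itemize}
\end{proposition}

Proposition \ref{prop-scat} serves only to verify the following assumption. We fix an interval $I$ such that
\begin{equation}\label{ass2}
I=[0,T_I]\ \text{ with }0<T_I<T^*,\qquad\text{or}\qquad I=[0,\infty)\ \text{ and $g$ scatters.}
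\end{equation}
We write $C_0$ for constants depending only on $\lambda,s,\sigma$ and upper bounds for $\|\gin\|_{H^s}$ and $\|g\|_{L^5(I\times\R^3)}$. Constants implicit in $\lesssim$ and $\sim$ depend only on $\lambda,s,\sigma$. Other constants may depend on the datum and on $I$, but not on $\e$ or $T$. The Fourier transform is unitary. Define
\[
E_\sigma(\e,T):=\sup_{0\le t\le T}\|(u_\e-u_0)(t)\|_{H^\sigma},\qquad
K_\sigma(h):=\big\|\min\{1,h\la\xi\ra^4\}\la\xi\ra^\sigma\widehat{\gin}\big\|_{L^2}.
\]
Up to constants, $K_\sigma$ is Peetre's $K$-functional of $\gin$ for the pair $(H^\sigma,H^{\sigma+4})$; see \cite{BL}. Our first result says that the error is comparable to it.

\begin{theorem}\label{thm1}
Assume \eqref{ass1} and \eqref{ass2}. There is $\e_0>0$ such that, for $\e\le\e_0$, problem \eqref{KG} has a unique solution $u_\e\in C(I;H^s)\cap C^1(I;H^{s-1})\cap L^4_{\rm loc}(I;L^4)$. Moreover:
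\begin{itemize}
\item[(i)] For all $\e\le\e_0$ and $T\in I$,
\[
E_\sigma(\e,T)\le C_0\,K_\sigma\big(\e^2(1+T)\big).
\]
\item[(ii)] For each positive $T_0\in I$ there are $c,\e_1>0$ such that, for all $\e\le\e_1$ and all $T\in I$ with $T\ge T_0$,
\[
E_\sigma(\e,T)\ge c\,K_\sigma\big(\e^2(1+T)\big).
\]
\end{itemize}
\end{theorem}

Each convergence rate is therefore equivalent to a regularity property of the data.

\begin{corollary}\label{cor}
Assume \eqref{ass1} and \eqref{ass2}, and fix a positive $T_0\in I$.
\begin{itemize}
\item[(i)] $E_\sigma(\e,T_0)=O(\e^2)$ if and only if $\phi,\psi\in H^{\sigma+4}$. In that case $E_\sigma(\e,T)\le C(1+T)\e^2$ for all $T\in I$ and $\e\le\e_0$. The error is never $o(\e^2)$.
\item[(ii)] For $0<\alpha<4$, $E_\sigma(\e,T_0)=O(\e^{\alpha/2})$ if and only if $\phi,\psi\in B^{\sigma+\alpha}_{2,\infty}$. In that case $E_\sigma(\e,T)\le C(1+T)^{\alpha/4}\e^{\alpha/2}$ for all $T\in I$ and $\e\le\e_0$.
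\item[(iii)] For $T_\e\in I$ with $T_\e\ge T_0$, one has $E_\sigma(\e,T_\e)\to0$ if and only if $\e^2T_\e\to0$.
\end{itemize}
\end{corollary}

For $\lambda>0$, the first bound in \eqref{BLZ} thus holds in $H^{s-4}$ for $s>\frac94$. The second holds in $H^{s-2}$ for $s>\frac54$, with $(1+t)^{1/2}$ in place of $1+t$. Both hold for all times and without the $L^1$ assumption, and neither loss of derivatives can be reduced. With \cite{SuZ}, the bound \eqref{LW} for $t\ge1$ and small $\e$ extends to all $\frac12<\alpha\le4$.

Our second result identifies the error itself. Put
\[
g_+:=\lim_{t\to\infty}e^{it\Delta/2}g(t)\ \text{ if }I=[0,\infty),\qquad g_+:=\gin\ \text{ if $I$ is compact},
\]
and write $g_+=\frac12(\phi_+-i\psi_+)$ with $\phi_+,\psi_+$ real. Let $u_\e^{\rm lin}$ solve \eqref{KG} with $\lambda=0$ and with $(\phi_+,\psi_+)$ in place of $(\phi,\psi)$. The error of this linear problem is
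\[
\ell_\e(t):=u_\e^{\rm lin}(t)-2\Re\big(e^{i\theta}e^{-it\Delta/2}g_+\big).
\]

\begin{theorem}\label{thm2}
Assume \eqref{ass1} and \eqref{ass2}. For every $\eta>0$ there are $C_\eta,\e_\eta>0$ such that, for all $\e\le\e_\eta$ and $T\in I$,
\begin{equation}\label{asym}
\sup_{0\le t\le T}\|(u_\e-u_0-\ell_\e)(t)\|_{H^\sigma}\le\eta\,K_\sigma\big(\e^2(1+T)\big)+C_\eta\e^2 .
\end{equation}
If $I=[0,\infty)$, $\e\to0$ and $t=t_\e\to\infty$, then
\begin{align}
\frac{\|(u_\e-u_0)(t)\|_{H^\sigma}}{\e^2t}&\to\frac{\sqrt2}8\|\Delta^2g_+\|_{H^\sigma}&&\text{if }\e^2t\to0,\ \gin\in H^{\sigma+4},\label{slope}\\
\|(u_\e-u_0)(t)\|_{H^\sigma}&\to\sqrt2\,\|(e^{-i\tau\Delta^2/8}-1)g_+\|_{H^\sigma}&&\text{if }\e^2t\to\tau\in(0,\infty).\label{break}
\end{align}
\end{theorem}

The left side of \eqref{asym} is $o(E_\sigma(\e,T))$ if $T\to\infty$, and also if $T\ge T_0$ and $\gin\notin H^{\sigma+4}$. Formula \eqref{slope} gives the slope of the linear growth in time.

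Our last result shows that two natural strengthenings of Theorem \ref{thm1} are false. Note that $(\sigma,s)=(0,\frac12)$ is the only pair with $0\le\sigma\le s$ and $s\ge\frac12$ excluded by \eqref{ass1}.

\begin{theorem}\label{thm3}
\begin{itemize}
\item[(i)] For each $\lambda\ne0$ there are an arbitrarily small $\phi\in H^{1/2}$ and a sequence $\e_j\to0$ such that, with $\psi=0$,
\[
E_0(\e_j,1)/K_0(2\e_j^2)\to\infty .
\]
\item[(ii)] Let $\lambda<0$ and $\gin=(3|\lambda|)^{-1/2}e^{i\gamma}Q$, so that $g=e^{-it/2}\gin$ is global and bounded in every $H^s$. For all but at most eight $\gamma\in[0,2\pi)$ there are $c,C,e_0>0$ such that
\[
\liminf_{\e\to0}\e^{-2}E_0(\e,T)\ge c\,e^{e_0T/2}-C\qquad\text{for all }T>0.
\]
\end{itemize}
\end{theorem}

\begin{remark}
The numbers $\e_0,\e_1,c$ in Theorem \ref{thm1} depend on the datum and not only on its norms; see however Remark \ref{rem-unif}. For $s>\frac12$ we do not claim that the range of negative $\sigma$ in \eqref{ass1} is optimal. For $\lambda<0$, Theorem \ref{thm1} gives $\liminf_{\e\to0}T_\e^*\ge T^*$ for the lifespan $T_\e^*$ of \eqref{KG} with $H^{1/2}$ data. We do not prove the reverse inequality.
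\end{remark}

\subsection{Main ideas}

The two dispersion relations differ by about $\e^2|\xi|^4/8$. Hence at time $T$ the frequencies above $(\e^2T)^{-1/4}$ are out of phase, and lower frequencies have a relative error $\e^2T|\xi|^4$. This explains $K_\sigma$. Three ingredients are needed to show that the nonlinearity neither increases nor cancels this linear effect.

The first is an approximate solution which has the Klein-Gordon dispersion and the same interaction-picture profile as $g$. It is a variant of the forced linear solution used in \cite{LLY}. Schr\"odinger solutions were embedded in the Klein-Gordon flow at critical regularity, in two dimensions and without rates, by Killip, Stovall and Visan \cite{KSV}. As in \cite{KSV,LW}, we remove the oscillating harmonics by an integration by parts in time.

The second is a trilinear estimate which is uniform in $\e$ and in a family of frequency weights, in the spirit of frequency envelopes \cite{Tao}. It bounds the remainder of the approximate solution by $K_\sigma$.

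The third is local smoothing. High frequencies leave the bulk of $g$ quickly, so the remainder is in fact at most $\eta K_\sigma+C_\eta\e^2$ for every $\eta>0$. The lower bound then follows from an explicit lower bound for $\ell_\e$, together with a lower bound $c\,\e^2$ forced by the third harmonic.

Section \ref{sec2} reformulates the problem and states an accuracy theorem and a stability theorem. Section \ref{sec3} contains the linear and trilinear estimates. The two theorems are proved in Sections \ref{sec4} and \ref{sec5}. We deduce Theorems \ref{thm1} and \ref{thm2} in Section \ref{sec6}, and prove Theorem \ref{thm3} in Section \ref{sec7}.

\section{Reformulation as a stability problem}\label{sec2}

\subsection{The equivalent first order equation}

We use the same letter for a Fourier multiplier and its symbol. Set
\[
\Lambda:=(1-\e^2\Delta)^{1/2},\quad\omega_\e:=\frac{\Lambda-1}{\e^2}=\frac{-\Delta}{1+\Lambda},\quad\omega_0:=-\frac\Delta2,\quad\rho:=\omega_0-\omega_\e=\frac{\e^2\Delta^2}{2(1+\Lambda)^2},
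\]
and $\cD H(t):=\int_0^te^{i(t-t')\omega_\e}H(t')\dd t'$. Let $v:=\frac12e^{-i\theta}(u_\e-i\e^2\Lambda^{-1}\partial_tu_\e)$. Then $u_\e=2\Re(e^{i\theta}v)$, and \eqref{KG} is equivalent to
\begin{equation}\label{eq-v}
v=e^{it\omega_\e}\vin+\cD\Lambda^{-1}\cN(v),\qquad\vin:=\gin+\tfrac i2(1-\Lambda^{-1})\psi .
\end{equation}
Here $\cN(v):=\frac{i\lambda}2e^{-i\theta}(e^{i\theta}v+e^{-i\theta}\bar v)^3=F(v)+\cN_{\rm osc}(v)$, with
\[
F(v):=\tfrac{3i\lambda}2|v|^2v,\qquad\cN_{\rm osc}(v):=\tfrac{i\lambda}2\big(e^{2i\theta}v^3+3e^{-2i\theta}|v|^2\bar v+e^{-4i\theta}\bar v^3\big).
\]
Equation \eqref{NLS} reads $\partial_tg=i\omega_0g+F(g)$.

\subsection{Function spaces}

Let $P_N$, $N\in\{1,2,4,\dots\}$, be the inhomogeneous Littlewood-Paley projections, with real radial symbols. For $\e\in[0,1]$ put $\Lambda_N:=\la\e N\ra$; when $\e=0$ we have $\Lambda=\Lambda_N=1$. Fix
\[
\delta:=\min\big\{\tfrac16,\ \tfrac18(\sigma+s-\tfrac12)\big\}>0 .
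\]
We only use $0<\delta\le\frac16$ and $8\delta\le\sigma+s-\frac12$. Hence every statement below also holds with $\sigma$ replaced by $s$ and the same $\delta$. We need five pairs of exponents and their Strichartz constants:
\[
\begin{array}{c|ccccc}
j&1&2&3&4&5\\\hline
1/q_j&\frac12-\delta&\frac12-\delta&\delta&\delta&\frac3{10}\\[2pt]
1/r_j&\frac\delta3&\delta&\frac12-\delta&\frac12-\frac{2\delta}3&\frac3{10}\\[2pt]
\kappa_j(N)&N^{\frac12+\delta}\Lambda_N^{\frac12-\delta}&(N\Lambda_N)^{\frac12-\delta}&(N\Lambda_N)^\delta&\Lambda_N^{5\delta/3}&\Lambda_N^{1/2}
\end{array}
\]
On a time interval $J$ define
\begin{align*}
\|f\|_{X_{\e,N}}&:=\sum_{j=1}^5\kappa_j(N)^{-1}\|f\|_{L^{q_j}L^{r_j}},\\
\|f\|_{Z_{\e,N}}&:=\|f\|_{X_{\e,N}}+\|f\|_{L^\infty L^2}+(N/\Lambda_N)^{1/2}\sup_{y\in\R^3}\|f\|_{L^2(J\times B(y,1))},\\
\|H\|_{Y_{\e,N}}&:=\inf_{H=H_0+\dots+H_5}\Big(\|H_0\|_{L^1L^2}+\sum_{j=1}^5\kappa_j(N)\|H_j\|_{L^{q_j'}L^{r_j'}}\Big).
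\end{align*}
For a weight $w(N)>0$ put $\|f\|_{X_\e^w(J)}^2:=\sum_Nw(N)^2\|P_Nf\|_{X_{\e,N}}^2$. Define $Z_\e^w$, $Y_\e^w$ and $H^w$ in the same way from $Z_{\e,N}$, $Y_{\e,N}$ and $L^2$. Elements of $Z_\e^w$ are required to be continuous in $H^w$. For $w=N^a$ we write $X_\e^a$, $Z_\e^a$, $Y_\e^a$.

We call $w$ \emph{admissible} if $w(N)=N^\sigma m(N)$ with $m(N)\le m(2N)\le16m(N)$. The main example is
\[
w_h(N):=N^\sigma\min\{1,hN^4\},\qquad\|\gin\|_{H^{w_h}}\sim K_\sigma(h).
\]
All these norms are invariant under complex conjugation and under multiplication by $e^{ik\theta}$. The symbol $f^\sharp$ stands for $f$ or $\bar f$, independently at each occurrence. We have
\begin{equation}\label{embed}
\|f\|_{Z_\e^w}\le\|f\|_{Z_0^w},\qquad\|\Lambda^{-1}H\|_{Y_\e^w}\lesssim\|H\|_{Y_0^w},\qquad\|H\|_{Y_0^a}\lesssim\|H\|_{L^{10/7}W^{a,10/7}},
\end{equation}
and the first inequality also holds for $X$. The second holds for each dyadic piece, because at frequency $N$ the kernel of $\Lambda^{-1}$ has $L^1$ norm $O(\Lambda_N^{-1})$ and the powers of $\Lambda_N$ in the table are at most one. The third follows from the Littlewood-Paley and Minkowski inequalities.

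Since $2<q_j\le1/\delta$, the norm of $f\in X_\e^s(I)$ on $J\subset I$ is continuous in the endpoints of $J$, and it tends to zero for $J=I\cap[T',\infty)$ as $T'\to\infty$. By Minkowski's inequality, $\sum_i\|f\|_{X_\e^s(J_i)}^{1/\delta}\lesssim\|f\|_{X_\e^s(I)}^{1/\delta}$ for disjoint $J_i\subset I$. So for each $\nu>0$ we can divide $I$ into intervals on which the norm is at most $\nu$, and their number is bounded in terms of $\|f\|_{X_\e^s(I)}/\nu$.

\subsection{Approximate solutions and stability}

Let $b(t):=e^{-it\omega_0}g(t)=\gin+\int_0^te^{-it'\omega_0}F(g)\dd t'$. Our approximate solution is
\begin{equation}\label{va}
v_a:=e^{it\omega_\e}\big(b(t)+\vin-\gin\big)=e^{-it\rho}g+\tfrac i2e^{it\omega_\e}(1-\Lambda^{-1})\psi .
\end{equation}
It satisfies $v_a=e^{it\omega_\e}\vin+\cD(e^{-it\rho}F(g))$. Hence $v=v_a+d$ solves \eqref{eq-v} if and only if
\begin{equation}\label{eq-d}
d=R+\cD\Lambda^{-1}\big(\cN(v_a+d)-\cN(v_a)\big),\qquad R:=\cD\big(\Lambda^{-1}\cN(v_a)-e^{-it\rho}F(g)\big).
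\end{equation}

From now on $h:=\e^2(1+T)$, unless $h$ is explicitly arbitrary. We call a quantity $A(\e,T)$ \emph{negligible} if for every $\eta>0$ there are $C_\eta,\e_\eta>0$ such that
\[
A(\e,T)\le\eta K_\sigma(h)+C_\eta\e^2\qquad\text{for all }\e\le\e_\eta,\ T\in I.
\]

\begin{theorem}\label{thm-app}
For $0<\e\le1$ and $T\in I$ one has $\|v_a\|_{Z_\e^s(I)}\le C_0$ and
\[
\|v_a-g\|_{Z_\e^\sigma([0,T])}+\|R\|_{Z_\e^\sigma([0,T])}\le C_0K_\sigma(h).
\]
Moreover, $\|R\|_{Z_\e^\sigma([0,T])}$ is negligible.
\end{theorem}

\begin{theorem}\label{thm-sta}
There is $\e_0>0$ such that, for $\e\le\e_0$, equation \eqref{eq-v} has a solution $v\in Z_\e^s(I)$, and
\[
\|v-v_a\|_{Z_\e^\sigma([0,T])}\le C_0\|R\|_{Z_\e^\sigma([0,T])}\qquad\text{for all }T\in I.
\]
\end{theorem}

\section{Linear and trilinear estimates}\label{sec3}

\subsection{Linear estimates}

\begin{lemma}\label{lem-str}
For $\e,\e'\in[0,1]$ and $t_0\in J$,
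\[
\Big\|P_Ne^{it\omega_\e}\Big(f+\int_{t_0}^te^{-it'\omega_{\e'}}H(t')\dd t'\Big)\Big\|_{Z_{\e,N}}\lesssim\|P_Nf\|_{L^2}+\|P_NH\|_{Y_{\e',N}}.
\]
\end{lemma}

\begin{proof}
First let $H=0$. For $q>2$ the Klein-Gordon Strichartz estimates in $\R^3$ (see \cite{MNO03}) read
\begin{equation}\label{KGstr}
\|e^{it\la\nabla\ra}f\|_{L^qL^r}\le C_q
\begin{cases}\|f\|_{H^{5/(3q)}},&2/q+3/r=3/2,\\ \|f\|_{H^{2/q}},&1/q+1/r=1/2.\end{cases}
\end{equation}
After the rescaling $(t,x)\mapsto(t/\e^2,x/\e)$, the first line gives the constant $\Lambda_N^{5/(3q)}$ for $e^{it\omega_\e}P_N$. For $\e=0$ this is the Schr\"odinger Strichartz estimate. This covers $j=4,5$. For $j=2,3$ the constant $(N\Lambda_N)^{1/q}$ follows from the second line if $\e N\ge1$, and from the previous estimate and Bernstein's inequality if $\e N\le1$. The case $j=1$ follows from $j=2$ by Bernstein's inequality.

The last term of $Z_{\e,N}$ is the local smoothing estimate (cf. \cite{CS}). To check its uniformity, use polar coordinates and Plancherel's theorem in $t$, followed by the trace inequality
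\[
\Big\|\int_{|\xi|=r}e^{ix\cdot\xi}a(\xi)\dd S\Big\|_{L^2(B(y,1))}^2\lesssim\min\{1,r^2\}\int_{|\xi|=r}|a|^2\dd S .
\]
Since $|\nabla\omega_\e|=|\xi|/\la\e\xi\ra$, this gives
\[
\|e^{it\omega_\e}f\|^2_{L^2(\R\times B(y,1))}\lesssim\int\min\{1,|\xi|^2\}\frac{\la\e\xi\ra}{|\xi|}|\hat f|^2\dd\xi,
\]
as required.

By duality, $\|\int_{J'}e^{-it'\omega_{\e'}}P_NH\dd t'\|_{L^2}\lesssim\|P_NH\|_{Y_{\e',N}}$ for every $J'\subset J$. Compose this with the homogeneous estimate. The time exponents in $Y_{\e',N}$ are less than $2$ and those in $Z_{\e,N}$ are at least $2$. So the Christ-Kiselev lemma \cite{CK}, applied for each fixed $y$ in the last term, gives the estimate for $\int_{t_0}^t$.
\end{proof}

\begin{lemma}\label{lem-mult}
Let $J\subset[0,T]$ and $hN^4\le1$. On the range of $P_N$, the operators $e^{-it\rho}-1$ and $\Lambda^{-1}-1$ have norm $O(hN^4)$ in $Z_{\e,N}$ and in $Y_{\e,N}$. These norms are equivalent to those of $Z_{0,N}$ and $Y_{0,N}$.
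\end{lemma}

\begin{proof}
Here $\e N\le1$, so $\Lambda_N\sim1$. The kernels of $\rho P_{\le4N}$ and $(\Lambda^{-1}-1)P_{\le4N}$ have $L^1$ norms $O(\e^2N^4)$ and $O(\e^2N^2)$. All the norms are invariant under space translations. Expand $e^{-it\rho}-1$ in its power series.
\end{proof}

\subsection{Trilinear estimates}

\begin{lemma}\label{lem-tri}
For $\e\in[0,1]$, any interval and any admissible $w$,
\begin{align}
\|\Lambda^{-1}(f_1f_2f_3)\|_{Y_\e^w}&\lesssim\sum_{i=1}^3\|f_i\|_{X_\e^w}\prod_{k\ne i}\|f_k\|_{X_\e^s},\label{tame}\\
\|\Lambda^{-1}(f_1f_2f_3)\|_{Y_\e^\sigma}&\lesssim\|f_1\|_{X_\e^s}\|f_2\|_{X_\e^s}\|f_3\|_{X_\e^\sigma}.\label{lip}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: dyadic pieces.} Let the three factors have frequencies $N_1\le N_2\le N_3$ and norm one in $X_{\e,N_1},X_{\e,N_2},X_{\e,N_3}$. Let $B$ be the $Y_{\e,N}$ norm of $\Lambda^{-1}P_N$ applied to their product. We claim that
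\begin{equation}\label{dyadic}
B\lesssim\Big(\frac{N_1}{N_2}\Big)^\delta\Big(\frac{N_3}N\Big)^{4\delta}(N_1N_2)^{1/2}.
\end{equation}
Order $N,N_1,N_2,N_3$ as $M_1\le\dots\le M_4$. If $B\ne0$, then $M_3\sim M_4\sim N_3$ and one of the following holds:
\begin{itemize}
\item[(a)] $N\ge N_2$, $N\sim N_3$ and $(M_1,M_2)=(N_1,N_2)$;
\item[(b)] $N<N_2$, $N_2\sim N_3$ and $\{M_1,M_2\}=\{N,N_1\}$.
\end{itemize}
Assign to $M_1,\dots,M_4$ the pairs $j=1,2,4,4$, or the pairs $j=2,2,3,3$. For both choices $\sum1/q_j=\sum1/r_j=1$. So H\"older's inequality gives $B\lesssim\Lambda_N^{-1}\Pi$, where $\Pi$ is the product of the four constants $\kappa_j(M_i)$.

If $\e M_1\le1$, the first choice gives
\[
B\lesssim(M_1/M_2)^\delta(M_1M_2)^{1/2}\,\Lambda_N^{-1}\Lambda_{N_3}^{\frac12+3\delta}.
\]
Recall that $\frac12+3\delta\le1$. In case (a) this implies \eqref{dyadic} directly. In case (b) it implies \eqref{dyadic} because $\Lambda_{N_3}\le\Lambda_NN_3/N$ and $M_1/M_2\le N_1/N$.

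If $\e M_1>1$, then $\Lambda_{M_i}\sim\e M_i$ for all $i$. In both cases the second choice gives
\[
B\lesssim N^{-1}(M_1M_2)^{1-2\delta}N_3^{4\delta}\lesssim N_1^{1-2\delta}N_2^{2\delta}(N_3/N)^{2\delta}.
\]
This implies \eqref{dyadic}, because $\frac12-2\delta\ge\delta$.

\emph{Step 2: summation.} In both cases $N\lesssim N_3$ and $N_3/N\lesssim N_2$. Therefore
\[
w(N)\lesssim(N/N_3)^\sigma w(N_3),\qquad N_2^{1/2}\lesssim(N/N_3)^{s-\frac12}N_2^s .
\]
Since $\sigma+s-\frac12\ge8\delta$, we obtain
\[
w(N)B\lesssim(N_1/N_2)^\delta(N/N_3)^{4\delta}N_1^sN_2^s\,w(N_3).
\]
Schur's test in $N_1\le N_2$ and Young's inequality in $N\lesssim N_3$ give \eqref{tame}. If $w=N^\sigma$, then $\sigma\le s$ implies that $N_1^sN_2^sN_3^\sigma$ is at most $N_1^\sigma N_2^sN_3^s$ and at most $N_1^sN_2^\sigma N_3^s$. So any prescribed factor can be measured in $X_\e^\sigma$, which proves \eqref{lip}.
\end{proof}

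\subsection{Regularity of the Schr\"odinger solution}

\begin{lemma}\label{lem-g}
One has $\|g\|_{Z_0^s(I)}+\|F(g)\|_{L^{10/7}(I;W^{s,10/7})}\le C_0$. For arbitrary $h>0$,
\begin{equation}\label{gw}
\|g\|_{Z_0^{w_h}(I)}+\|F(g)\|_{Y_0^{w_h}(I)}\le C_0K_\sigma(h),\qquad C_0^{-1}K_\sigma(h)\le\|g_+\|_{H^{w_h}}\le C_0K_\sigma(h).
\end{equation}
\end{lemma}

\begin{proof}
The fractional Leibniz rule gives $\|F(g)\|_{L^{10/7}W^{s,10/7}}\lesssim\|g\|_{L^5L^5}^2\|g\|_{L^{10/3}W^{s,10/3}}$. The usual Strichartz argument, on intervals where $\|g\|_{L^5L^5}$ is small, bounds both sides by $C_0$. Lemma \ref{lem-str} and \eqref{embed} then bound $g$ in $Z_0^s(I)$.

The norm of $g$ in $Z_0^{w_h}(I)$ is finite since $w_h\le N^s$. Divide $I$ into at most $C_0$ intervals $J$ on which $\|g\|_{X_0^s(J)}$ is small. By Lemma \ref{lem-str} and \eqref{tame}, $\|g\|_{Z_0^{w_h}(J)}\lesssim\|g(t_0)\|_{H^{w_h}}$ for any $t_0\in J$. Iterating forwards and backwards gives $\|g\|_{Z_0^{w_h}(I)}\le C_0\|g(t)\|_{H^{w_h}}$ for every $t\in I$. Taking $t=0$ and using \eqref{tame} gives the upper bounds in \eqref{gw}. If $I=[0,\infty)$, letting $t\to\infty$ gives the lower bound. If $I$ is compact, then $g_+=\gin$.
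\end{proof}

\section{Accuracy of the approximate solution}\label{sec4}

\subsection{Comparison with the Schr\"odinger solution}

\begin{lemma}\label{lem-va}
One has $\|v_a\|_{Z_\e^s(I)}\le C_0$ and $\|v_a-g\|_{Z_\e^\sigma([0,T])}\le C_0K_\sigma(h)$. Moreover, $\|v_a-g\|_{X_\e^s(I)}\to0$ as $\e\to0$.
\end{lemma}

\begin{proof}
Put $a_N:=\|P_N\gin\|_{L^2}+\|P_NF(g)\|_{Y_{0,N}}$, with the last norm taken on $I$. By Lemma \ref{lem-str} with $\e'=0$, both $P_Nv_a$ and $P_Ng$ are $O(a_N)$ in $Z_{\e,N}$ on $I$. If $hN^4\le1$, then \eqref{va} and Lemma \ref{lem-mult} show that their difference is $O(hN^4a_N)$ on $[0,T]$. The first two claims now follow from Lemma \ref{lem-g}.

Since $(N^sa_N)\in\ell^2$, it suffices to prove the last claim for each fixed $N$. On bounded intervals it follows from the bound just obtained. So let $I=[0,\infty)$. On $[T',\infty)$, Lemma \ref{lem-str} gives
\[
\|P_N(v_a-e^{it\omega_\e}g_+)\|_{X_{\e,N}}+\|P_N(g-e^{it\omega_0}g_+)\|_{X_{\e,N}}\lesssim\|F(g)\|_{L^{10/7}([T',\infty)\times\R^3)}+\e^2N^2\|\psi\|_{L^2}.
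\]
It remains to see that $e^{it\omega_\e}P_Ng_+$ tends to zero in $X_{\e,N}$ on $[T',\infty)$ as $T'\to\infty$, uniformly for $0\le\e\le1/N$. By Lemma \ref{lem-str} we may replace $g_+$ by a Schwartz function. The Hessian of $\omega_\e$ is uniformly nondegenerate on the support of $P_N$. So the dispersive estimate gives decay like $t^{-3(1/2-1/r_j)}$ in $L^{r_j}$, uniformly in $\e$. This suffices, since $3q_j(\frac12-\frac1{r_j})\ge2$.
\end{proof}

\subsection{A gain from local smoothing}

Let $N_\e$ be the dyadic number with $N_\e\le\e^{-1/2}<2N_\e$, and put $p:=P_{\le N_\e}g$. Then $p\to g$ in $X_0^s(I)$, and \eqref{gw} gives
\begin{equation}\label{p}
\|g-p\|_{Z_0^\sigma(I)}+\e^2\|p\|_{Z_0^{\sigma+4}(I)}\le C_0K_\sigma(\e^2).
\end{equation}

\begin{lemma}\label{lem-gain}
For every $\eta>0$ there are $L,T',C_\eta,\e_\eta>0$ such that the following hold for $\e\le\e_\eta$.
\begin{itemize}
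\item[(i)] If $f_1,f_2\in\{g,v_a,p\}$, $J=[0,T]\subset I$ and $d\in Z_\e^s(J)$, then
\[
\|\Lambda^{-1}(f_1^\sharp f_2^\sharp d)\|_{Y_\e^\sigma(J)}\le\eta\|d\|_{Z_\e^\sigma(J)}+C_\eta\|P_{\le L}d\|_{L^\infty(J\cap[0,T'];L^2)}.
\]
\item[(ii)] $\|F(g)\|_{Y_0^{w_{\e^2}}(I)}\le\eta K_\sigma(\e^2)+C_\eta\e^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $0<\nu<1$. All $q_j,r_j$ are finite. So by frequency truncation and density there is $\tilde g=P_{\le M}\chi$, with $\chi\in C_c^\infty(\R\times\R^3)$, such that $\|g-\tilde g\|_{X_0^s(I)}\le\nu$. Choose $T'$ such that $\chi=0$ for $t\ge T'$, and put $a:=\tilde g^\sharp\tilde g^\sharp$.

Let $L\gg M$ be dyadic and $\e'\in\{0,\e\}$. For $N>L$ the product $aP_Nd$ has frequency comparable to $N$. The function $a$ has compact support in $t$ and decays rapidly in $x$. Covering $\R^3$ by unit balls, we get
\[
\|aP_Nd\|_{L^1L^2}\le C_\nu\sup_y\|P_Nd\|_{L^2(J\times B(y,1))}\le C_\nu(L^{-1}+\e')^{1/2}\|P_Nd\|_{Z_{\e',N}}.
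\]
The product $aP_{\le L}d$ has frequency $O(L)$. Hence, for every admissible $w$,
\begin{equation}\label{smooth}
\|ad\|_{Y_{\e'}^w(J)}\le C_\nu(L^{-1}+\e')^{1/2}\|d\|_{Z_{\e'}^w(J)}+C_{\nu,L}\,w(1)\|P_{\le L}d\|_{L^\infty(J\cap[0,T'];L^2)}.
\end{equation}

For small $\e$, Lemma \ref{lem-va} gives $\|f_i-\tilde g\|_{X_\e^s(I)}\le2\nu$. By \eqref{lip}, replacing $f_1,f_2$ by $\tilde g$ in (i) costs at most $C_0\nu\|d\|_{X_\e^\sigma(J)}$. Apply \eqref{smooth} with $w=N^\sigma$ and $\e'=\e$. Choosing first $\nu$, then $L$, and then $\e_\eta$ proves (i).

For (ii) let $w=w_{\e^2}$ and $r=g-\tilde g$. Then
\[
w(1)=\e^2,\qquad\|\tilde g\|_{X_0^w}\le C_\nu\e^2,\qquad\|r\|_{X_0^w}\le C_0K_\sigma(\e^2)+C_\nu\e^2 .
\]
Write $F(g)$ as a linear combination of terms of the types
\[
\tilde g^\sharp\tilde g^\sharp\tilde g^\sharp,\qquad\tilde g^\sharp r^\sharp r^\sharp,\qquad r^\sharp r^\sharp r^\sharp,\qquad\tilde g^\sharp\tilde g^\sharp g^\sharp .
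\]
By \eqref{tame}, the first three types contribute at most $C_0\nu K_\sigma(\e^2)+C_\nu\e^2$. By \eqref{smooth} with $\e'=0$ and \eqref{gw}, the last contributes at most $C_\nu L^{-1/2}K_\sigma(\e^2)+C_{\nu,L}\e^2$. Choose $\nu$ and then $L$.
\end{proof}

We record one consequence. Define
\begin{equation}\label{Theta}
\Theta(\e,T):=\inf_{T'\ge0}\Big((1+T')\|F(g)\|_{Y_0^{w_{\e^2}}(I)}+\|F(g)\|_{Y_0^{w_h}(I\cap[T',\infty))}\Big).
\end{equation}
Taking $T'=0$ gives $\Theta\le C_0K_\sigma(h)$. By \eqref{tame} and \eqref{gw}, the second term in \eqref{Theta} is at most $C_0\|g\|_{X_0^s(I\cap[T',\infty))}^2K_\sigma(h)$. Choose $T'$ large, and then apply Lemma \ref{lem-gain}(ii) with $\eta/(1+T')$ in place of $\eta$. This shows that $\Theta$ is negligible.

\subsection{Proof of Theorem \ref{thm-app}}

By Lemma \ref{lem-va}, only $R$ remains. Write $R=R_1+R_2+R_3+R_4$, where
\begin{align*}
R_1&=\cD\Lambda^{-1}\big(\cN(v_a)-\cN(g)\big),&R_2&=\cD\big((\Lambda^{-1}-e^{-it\rho})F(g)\big),\\
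R_3&=\cD\Lambda^{-1}\big(\cN_{\rm osc}(g)-\cN_{\rm osc}(p)\big),&R_4&=\cD\Lambda^{-1}\cN_{\rm osc}(p).
\end{align*}
We show that each $\|R_i\|_{Z_\e^\sigma([0,T])}$ is at most $C_0K_\sigma(h)$ and is negligible.

\medskip
\emph{The terms $R_1$ and $R_3$.} Their sources are linear combinations of terms $\Lambda^{-1}(e^{ik\theta}f_1^\sharp f_2^\sharp d^\sharp)$, with $f_1,f_2\in\{g,v_a,p\}$ and with $d=v_a-g$ or $d=g-p$. By Lemma \ref{lem-va} and \eqref{p}, $\|d\|_{Z_\e^\sigma([0,T])}\le C_0K_\sigma(h)$. So Lemma \ref{lem-str} and \eqref{lip} give the first bound. For fixed $L$ and $T'$, formula \eqref{va} shows that $P_{\le L}(v_a-g)=O(\e^2)$ in $L^2$ for $t\le T'$. Also $P_{\le L}(g-p)=0$ for small $\e$. Negligibility follows from Lemma \ref{lem-gain}(i).

\medskip
\emph{The term $R_2$.} Let $H$ be supported in $0\le t\le T_1$ and put $h_1=\e^2(1+T_1)$. Then
\[
\big\|\cD\big((\Lambda^{-1}-e^{-it\rho})H\big)\big\|_{Z_\e^\sigma}\lesssim\|H\|_{Y_0^{w_{h_1}}}.
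\]
Indeed, for $h_1N^4\le1$ this follows from Lemmas \ref{lem-mult} and \ref{lem-str}. For $h_1N^4>1$ we estimate the two terms separately by Lemma \ref{lem-str}. For the first we use \eqref{embed}, and for the second we use $\cD(e^{-it\rho}H)=e^{it\omega_\e}\int_0^te^{-it'\omega_0}H\dd t'$.

Apply this to the restrictions of $F(g)$ to $[0,T]\cap[0,T']$ and $[0,T]\cap(T',\infty)$. Since $w_{\e^2(1+T')}\le(1+T')w_{\e^2}$, we get $\|R_2\|_{Z_\e^\sigma([0,T])}\lesssim\Theta(\e,T)$. This gives both claims.

\medskip
\emph{The term $R_4$.} It is a linear combination of terms $\cD\Lambda^{-1}(e^{ik\theta}H)$ with $k\in\{2,-2,-4\}$ and $H=p^\sharp p^\sharp p^\sharp$. Put $H':=(\partial_t-i\omega_\e)H$. Integration by parts gives
\[
\cD(e^{ik\theta}H)=\frac{\e^2}{ik}\Big(e^{ik\theta}H-e^{it\omega_\e}H(0)-\cD(e^{ik\theta}H')\Big),\qquad H=e^{it\omega_\e}H(0)+\cD H'.
\]
Hence, by Lemma \ref{lem-str} and \eqref{embed},
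\begin{equation}\label{nf}
\|\cD\Lambda^{-1}(e^{ik\theta}H)\|_{Z_\e^\sigma(I)}\lesssim\e^2\big(\|H(0)\|_{H^\sigma}+\|H'\|_{Y_0^\sigma(I)}\big).
\end{equation}
We have $\partial_tp=i\omega_0p+P_{\le N_\e}F(g)$. By \eqref{tame} with $w=N^{\sigma+2}$ and by \eqref{lip},
\[
\|\omega_\e H\|_{Y_0^\sigma}+\|p^\sharp p^\sharp\omega_0p^\sharp\|_{Y_0^\sigma}\le C_0\|p\|_{X_0^{\sigma+2}}.
\]
For the remaining terms we use the fixed-time estimate
\begin{equation}\label{fixed}
\|p^\sharp p^\sharp f\|_{W^{\sigma,r}}\lesssim\|p\|_{H^s}\|p\|_{H^{\sigma+3}}\|f\|_{W^{s,r}},\qquad r\in\{\tfrac{10}7,2\}.
\end{equation}
For $\sigma\le0$ it follows from $\|p\|_{L^\infty}^2\lesssim\|p\|_{H^s}\|p\|_{H^{\sigma+3}}$, which holds since $s+\sigma+3>3$. For $\sigma>0$, the fractional Leibniz rule \cite{GO} and $H^2\subset L^\infty$ bound the left side by a multiple of $\|p^\sharp p^\sharp\|_{H^{\sigma+2}}\|f\|_{W^{\sigma,r}}$, and
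\[
\|p^\sharp p^\sharp\|_{H^{\sigma+2}}\lesssim\|p\|_{L^3}\|p\|_{W^{\sigma+2,6}}\lesssim\|p\|_{H^s}\|p\|_{H^{\sigma+3}}.
\]
Apply \eqref{fixed} with $f=p^\sharp(0)$, $r=2$, and with $f=P_{\le N_\e}F(g)^\sharp$, $r=\frac{10}7$. By Lemma \ref{lem-g} and \eqref{embed}, the right side of \eqref{nf} is at most $C_0\e^2\|p\|_{Z_0^{\sigma+3}(I)}$. By \eqref{p} this is at most $C_0K_\sigma(\e^2)$. Splitting the frequencies at any dyadic $L$, it is also at most $C_0(L^{-1}K_\sigma(\e^2)+L^3\e^2)$. So it is negligible. \qed

\section{Stability of the approximate solution}\label{sec5}

We prove Theorem \ref{thm-sta}. Apply Theorem \ref{thm-app} with $s$ in place of $\sigma$. Since $K_s(h)\le\|\gin\|_{H^s}$, negligibility gives
\[
r_\e:=\|R\|_{Z_\e^s(I)}\to0\qquad\text{as }\e\to0 .
\]
Let $\nu>0$ be small, depending only on $\lambda,s,\sigma$. Divide $I$ into $n\le C_0$ consecutive intervals $J_i$, with left endpoints $t_i$, such that $\|v_a\|_{X_\e^s(J_i)}\le\nu$. On $J_i$, equation \eqref{eq-d} reads
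\[
d(t)=R(t)+e^{i(t-t_i)\omega_\e}(d-R)(t_i)+\int_{t_i}^te^{i(t-t')\omega_\e}\Lambda^{-1}\big(\cN(v_a+d)-\cN(v_a)\big)\dd t' .
\]
Use Lemma \ref{lem-str} and \eqref{lip} with $s$ in place of $\sigma$. The integral vanishes for $d=0$ and has Lipschitz constant $O(\nu^2)$ on the ball of radius $\nu$ in $Z_\e^s(J_i)$. If $\|d(t_i)\|_{H^s}+r_\e$ is small compared with $\nu$, the contraction principle gives a solution in this ball, and
\[
\|d\|_{Z_\e^s(J_i)}\lesssim\|d(t_i)\|_{H^s}+r_\e .
\]
We have $d(0)=0$ and $n\le C_0$. So for small $r_\e$ this applies successively on all the intervals, and gives $v=v_a+d\in Z_\e^s(I)$.

Now apply Lemma \ref{lem-str} and \eqref{lip} to the same equation on $J_i':=J_i\cap[0,T]$:
\[
\|d\|_{Z_\e^\sigma(J_i')}\lesssim\|d(t_i)\|_{H^\sigma}+\|R\|_{Z_\e^\sigma([0,T])}+\nu^2\|d\|_{Z_\e^\sigma(J_i')}.
\]
The last term is finite because $\sigma\le s$, so it can be absorbed. Iterating over $i$ completes the proof. \qed

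\begin{remark}\label{rem-unif}
The smallness of $\e$ was used only to make $r_\e$ small. By Theorem \ref{thm-app}, the argument therefore works on $[0,T]$ for every $\e\in(0,1]$ such that $K_s(h)\le1/C_0$, with $C_0$ large enough. On sets of data which are bounded in some $H^{s'}$ with $s'>s$, and on which $\|g\|_{L^5(I\times\R^3)}$ is bounded, Theorem \ref{thm1}(i) thus holds uniformly whenever $\e^2(1+T)$ is below a fixed constant.
\end{remark}

\section{Two-sided error estimates in the nonrelativistic regime}\label{sec6}

\subsection{Proof of Theorem \ref{thm1}: existence and Part (i)}

Let $v$ be given by Theorem \ref{thm-sta}. Then $u_\e=2\Re(e^{i\theta}v)$ solves \eqref{KG}, and $\partial_tu_\e=-2\e^{-2}\Lambda\Im(e^{i\theta}v)\in C(I;H^{s-1})$. Interpolation between the pairs $j=2,3$ gives $\|P_Nv\|_{L^4L^4}\lesssim N^{1/2}\|P_Nv\|_{X_{\e,N}}$. So $u_\e\in L^4(I\times\R^3)$ by the Littlewood-Paley inequality. Uniqueness follows from the $L^{4/3}\to L^4$ Strichartz estimate for the Klein-Gordon equation on short intervals. Finally,
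\[
u_\e-u_0=2\Re\big(e^{i\theta}(v-v_a)\big)+2\Re\big(e^{i\theta}(v_a-g)\big),
\]
so Part (i) follows from Theorems \ref{thm-app} and \ref{thm-sta}. \qed

\subsection{Proof of Theorem \ref{thm2}}

By \eqref{eq-v} with $\lambda=0$,
\begin{equation}\label{ell}
\ell_\e=2\Re\Big(e^{i\theta}\Big[(e^{it\omega_\e}-e^{it\omega_0})g_++\tfrac i2e^{it\omega_\e}(1-\Lambda^{-1})\psi_+\Big]\Big).
\end{equation}
Together with \eqref{va}, this gives $u_\e-u_0-\ell_\e=2\Re(e^{i\theta}z)$, where
\[
z=(v-v_a)+(e^{it\omega_\e}-e^{it\omega_0})(b(t)-g_+)+\tfrac i2e^{it\omega_\e}(1-\Lambda^{-1})(\psi-\psi_+).
\]
The first term is negligible in $L^\infty([0,T];H^\sigma)$ by Theorems \ref{thm-app} and \ref{thm-sta}. For the other two, note that
\[
|e^{it\omega_\e}-e^{it\omega_0}|\le\min\{2,\e^2t|\xi|^4\},\qquad|1-\Lambda^{-1}|\le\min\{1,\e^2|\xi|^2\},
\]
and $\psi-\psi_+=-2\Im(b(0)-g_+)$. So they are bounded by a multiple of
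\[
\sup_{0\le t\le T}\|b(t)-g_+\|_{H^{w_{\e^2(1+t)}}}.
\]
If $I=[0,\infty)$, then $b(t)-g_+=-\int_t^\infty e^{-it'\omega_0}F(g)\dd t'$. Treating $t\le T'$ and $t>T'$ separately, Lemma \ref{lem-str} bounds the supremum by a multiple of $\Theta(\e,T)$. If $I$ is compact, the supremum is at most a multiple of $(1+T_I)\|F(g)\|_{Y_0^{w_{\e^2}}(I)}$, and Lemma \ref{lem-gain}(ii) applies. In both cases it is negligible. This proves \eqref{asym}.

Next write $\ell_\e=2\Re(e^{i\theta}e^{it\omega_0}f_\e)$, where
\[
f_\e=(e^{-it\rho}-1)g_++\tfrac i2e^{-it\rho}(1-\Lambda^{-1})\psi_+ .
\]
In the setting of \eqref{break}, $f_\e\to(e^{-i\tau\Delta^2/8}-1)g_+$ in $H^\sigma$ by dominated convergence. In the setting of \eqref{slope}, $K_\sigma(h)=O(h)$, so $g_+\in H^{\sigma+4}$ by \eqref{gw}. Then $f_\e/(\e^2t)\to-\frac i8\Delta^2g_+$ in $H^\sigma$. For fixed $f\in H^\sigma$,
\[
\|2\Re(e^{i\theta}e^{it\omega_0}f)\|_{H^\sigma}^2=2\|f\|_{H^\sigma}^2+2\Re\Big(e^{2i\theta}\int e^{it|\xi|^2}\la\xi\ra^{2\sigma}\hat f(\xi)\hat f(-\xi)\dd\xi\Big).
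\]
The integral tends to zero as $t\to\infty$, by the Riemann-Lebesgue lemma in the variable $|\xi|^2$. Hence \eqref{slope} and \eqref{break} hold with $\ell_\e$ in place of $u_\e-u_0$. By \eqref{asym} with $T=t$, the difference is $o(\e^2t)$ in the first case and $o(1)$ in the second. \qed

\subsection{Proof of Theorem \ref{thm1}: Part (ii)}

\emph{Step 1: the linear error.} Let $T\ge T_0\ge\e^2$ and fix $\xi\ne0$. Put $\Omega_\e=\e^{-2}+\omega_\e(\xi)$ and $\Omega_0=\e^{-2}+\omega_0(\xi)$. By \eqref{ell}, $f(t):=\hat\ell_\e(t,\xi)$ is a linear combination of $e^{\pm it\Omega_\e}$ and $e^{\pm it\Omega_0}$. The coefficient of $e^{it\Omega_0}$ is $-\hat g_+(\xi)$.

For $\mu\in\{\Omega_\e,-\Omega_\e,-\Omega_0\}$ let $\tau_\mu=\min\{T/6,|\Omega_0-\mu|^{-1}\}$. The operator $f\mapsto f(\cdot+\tau_\mu)-e^{i\mu\tau_\mu}f$ annihilates $e^{it\mu}$. It multiplies $e^{it\Omega_0}$ by a number of modulus $\gtrsim\min\{1,T|\Omega_0-\mu|\}$. Here $\Omega_0-\Omega_\e=\rho$, and the other two gaps are at least $2\e^{-2}$. Apply the three operators to $f$ and integrate the squared modulus over $[0,T/2]$. This gives
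\[
\min\{1,T\rho\}^2|\hat g_+(\xi)|^2\lesssim\frac1T\int_0^T|\hat\ell_\e(t,\xi)|^2\dd t .
\]
We have $\rho\sim\e^2|\xi|^4$ for $\e|\xi|\le1$, and $T\rho\gtrsim1$ for $\e|\xi|\ge1$. Also $\e^2T\ge hT_0/(1+T_0)$. Integrating in $\xi$, we find
\[
\sup_{0\le t\le T}\|\ell_\e(t)\|_{H^\sigma}\ge c\,\big\|\min\{1,h|\xi|^4\}\la\xi\ra^\sigma\hat g_+\big\|_{L^2}.
\]
By \eqref{gw}, $g_+\ne0$. So the norm on the right is at least $c\min\{1,h\}\|g_+\|_{H^\sigma}$, and we may replace $|\xi|^4$ by $\la\xi\ra^4$ in it after changing $c$. Then \eqref{gw} bounds the right side below by $cK_\sigma(h)$. Using \eqref{asym} with $\eta$ small, we obtain for small $\e$
\begin{equation}\label{low1}
E_\sigma(\e,T)\ge c_1K_\sigma(h)-C_1\e^2 .
\end{equation}

\emph{Step 2: the third harmonic.} Since $\gin\ne0$, there is $\chi\in C_c^\infty((0,T_0)\times\R^3)$ with $\iint g^3\chi\ne0$. Put
\[
\zeta:=(\e^2\partial_{tt}-\Delta+\e^{-2})(e^{-3i\theta}\chi)=e^{-3i\theta}\big(-8\e^{-2}\chi-6i\partial_t\chi-\Delta\chi+\e^2\partial_{tt}\chi\big).
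\]
By \eqref{KG},
\[
\iint(u_\e-u_0)\zeta=-\lambda\iint u_\e^3e^{-3i\theta}\chi-\iint u_0\zeta .
\]
The last integral contains only the phases $e^{-2i\theta}$ and $e^{-4i\theta}$, and $g\in C^1(I;H^{-2})$. It tends to zero by the Riemann-Lebesgue lemma, after one integration by parts in $t$ in the terms with the factor $\e^{-2}$. Part (i) with $\sigma=s$ gives $u_\e-u_0\to0$ in $L^\infty([0,T_0];L^3)$. So the right side tends to $-\lambda\iint g^3\chi\ne0$. The left side has modulus at most $C\e^{-2}E_\sigma(\e,T_0)$. Hence $E_\sigma(\e,T)\ge c_2\e^2$ for small $\e$. With \eqref{low1}, this gives $(1+C_1/c_2)E_\sigma(\e,T)\ge c_1K_\sigma(h)$. \qed

\subsection{Proof of Corollary \ref{cor}}

Here $h>0$ is arbitrary. As $h\downarrow0$, the ratio $K_\sigma(h)/h$ increases to $\|\gin\|_{H^{\sigma+4}}\in(0,\infty]$. For $0<\alpha<4$,
\[
\sup_{0<h\le1}h^{-\alpha/4}K_\sigma(h)\quad\text{and}\quad\sup_NN^{\sigma+\alpha}\|P_N\gin\|_{L^2}
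\]
are comparable: take $h=N^{-4}$ for one inequality, and sum two geometric series for the other. Finally, $K_\sigma$ is positive, bounded and nondecreasing, and $K_\sigma(0+)=0$. The three assertions now follow from Theorem \ref{thm1}. \qed

\section{Sharpness of the assumptions}\label{sec7}

\subsection{Proof of Theorem \ref{thm3}: Part (i)}

The cube of a thin wave packet moving at nearly the speed of light radiates equal amounts of $L^2$ norm into many lower dyadic frequency bands. This mechanism is related to the failure of the $L^2L^\infty$ Strichartz estimate for the wave equation \cite{KM}.

\emph{Step 1: the data.} Write $\xi=(\xi_1,\xi')$. For large $L$ define the real function $\Phi_L$ by
\[
\hat\Phi_L=L^{-3/2}\mathbf 1_{B_L},\qquad B_L=\{L\le|\xi_1|\le4L,\ |\xi'|\le L^{1/2}\}.
\]
Then $\|\Phi_L\|_{H^a}\sim L^{a-1/2}$ for $0\le a\le\frac12$. Choose $L_j$ with $L_{j-1}+2^j\le\log\log L_j$, and set
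\[
\phi(x):=\sum_{j\ge j_0}2^{-j}L_j\Phi_{L_j}(L_jx),\qquad\e_j:=1/L_j .
\]
Then $\|\phi\|_{H^{1/2}}\lesssim2^{-j_0}$. For large $j_0$ the solution $g$ scatters, and Theorem \ref{thm1} with $\sigma=s=\frac12$ provides $u_\e$.

Fix a large $j$ and write $L=L_j$, $\e=\e_j$, $\beta=2^{-j}$. Any fixed power of $L_{j-1}$ or of $1/\beta$ is $o(\log L)$. Let $\phi_<$ be the sum of the terms of $\phi$ with index less than $j$. Then
\begin{equation}\label{Kce}
\|\phi-\phi_<\|_{L^2}+\e^2\|\phi_<\|_{H^4}\lesssim L^{-1},\qquad\text{so}\qquad K_0(2\e^2)\lesssim L^{-1}.
\end{equation}
Let $g_<$ solve \eqref{NLS} with datum $\phi_</2$. Both $g$ and $g_<$ are small in $L^5L^5$. The $L^{10/3}$ Strichartz estimate therefore gives $\|g-g_<\|_{L^\infty L^2}\lesssim\|\phi-\phi_<\|_{L^2}$ and $\|g_<\|_{L^\infty H^2}\lesssim\|\phi_<\|_{H^2}$. Hence
\begin{equation}\label{gtail}
\sup_{t\ge0}\|\hat u_0(t)\|_{L^2(|\xi|\ge L)}\lesssim L^{-1}.
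\end{equation}

\emph{Step 2: reduction to the first iterate.} The function $U(t,x)=\e u_\e(\e^2t,\e x)$ solves
\[
\partial_{tt}U-\Delta U+U=-\lambda U^3,\qquad U(0)=\e\phi_<(\e\,\cdot)+\beta\Phi_L+\Phi_>,\quad\partial_tU(0)=0,
\]
where $\Phi_>$ collects the terms of index greater than $j$. We have $\|\Phi_>\|_{H^{1/2}}\lesssim\beta$ and $\|\Phi_>\|_{H^{1/3}}\le L^{-1}$. We work on $0\le t\le1$. Put
\[
V=\cos(t\la\nabla\ra)[\e\phi_<(\e\,\cdot)],\qquad W=U-V,\qquad W_0=\beta\cos(t\la\nabla\ra)\Phi_L .
\]
Since $\|V\|_{L^\infty}\lesssim\e\|\hat\phi_<\|_{L^1}$ and $\|V\|_{L^2}\le\e^{-1/2}\|\phi_<\|_{L^2}$, we have $\|V^3\|_{L^1L^2}\le L^{-1}$. We use $|U|^3\lesssim|V|^3+|W|^3$ and the second line of \eqref{KGstr} for the pairs $(4,4)$, $(6,3)$ and $(3,6)$, together with the corresponding inhomogeneous estimates. They give $\|W_0\|_{L^6L^3}\lesssim\beta L^{-1/6}$ and
\[
\|W\|_{L^4L^4}\lesssim\beta+\|W\|_{L^4L^4}^3,\qquad\|W-W_0\|_{L^6L^3}\lesssim L^{-1}+\|W\|_{L^4L^4}^2\|W\|_{L^6L^3}.
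\]
In the last estimate $|W|^3$ is placed in $L^{3/2}L^{6/5}$. All these norms are finite. A continuity argument gives $\|W\|_{L^4L^4}\lesssim\beta$, and then
\[
\|W\|_{L^6L^3}\lesssim\beta L^{-1/6},\qquad\|W-W_0\|_{L^6L^3}\lesssim\beta^3L^{-1/6}.
\]
By Young's inequality, $|U^3-W^3|\lesssim\beta^2|W|^3+\beta^{-4}|V|^3$. Therefore
\begin{equation}\label{split}
U^3=W_0^3+H_1+H_2,\qquad\|H_1\|_{L^1L^1}\lesssim\beta^5L^{-1/2},\qquad\|H_2\|_{L^1L^2}\lesssim\beta^{-4}L^{-1}.
\end{equation}

\emph{Step 3: the first iterate.} For a small absolute constant $t_0>0$ let
\[
\Gamma=\big\{1\le\xi_1\le L/2,\ |\xi'|\le\tfrac12\xi_1^{1/2},\ \sin(t_0\xi_1)\ge\tfrac12\big\}.
\]
For large $L$ we have $\int_\Gamma\la\xi\ra^{-2}\dd\xi\sim\log L$. The Fourier transform of $U(0)$ vanishes on $\Gamma$. So for $\xi\in\Gamma$,
\[
\hat U(t_0,\xi)=-\frac\lambda{\la\xi\ra}\int_0^{t_0}\sin((t_0-t)\la\xi\ra)\,\widehat{U^3}(t,\xi)\dd t .
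\]
Let $\xi=\xi^1+\xi^2+\xi^3\in\Gamma$ with $\xi^k\in B_L$. Then $\la\xi\ra=\xi_1+O(1)$ and $\la\xi^k\ra=|\xi_1^k|+O(1)$. Moreover,
\[
\prod_{k=1}^3\cos(t\xi_1^k)=\frac14\cos(t\xi_1)+\frac14\sum_{k=1}^3\cos\big(t(\xi_1-2\xi_1^k)\big),
\]
and $|\xi_1-2\xi_1^k\pm\xi_1|\ge L$. It follows that
\[
\int_0^{t_0}\sin((t_0-t)\la\xi\ra)\prod_{k=1}^3\cos(t\la\xi^k\ra)\dd t=\frac{t_0}8\sin(t_0\xi_1)+O(t_0^2+L^{-1})\ge\frac{t_0}{32}
\]
if $t_0$ is small and $L$ is large.

For $\xi\in\Gamma$, the set of such triples has measure $\gtrsim L^4$. Indeed, it contains all triples with $\xi_1^k\in[L,\frac32L]$ and $|(\xi^k)'|\le\frac14L^{1/2}$ for $k=1,2$. Since $\hat\Phi_L\ge0$, the contribution of $W_0^3$ to $\hat U(t_0,\xi)$ has modulus $\gtrsim\beta^3L^{-1/2}\la\xi\ra^{-1}$. By \eqref{split}, the contribution of $H_1$ is $O(\beta^5L^{-1/2}\la\xi\ra^{-1})$ pointwise, and that of $H_2$ is $O(\beta^{-4}L^{-1})$ in $L^2$. Thus, for large $j$,
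\[
\|\hat U(t_0)\|_{L^2(\Gamma)}\gtrsim\beta^3L^{-1/2}(\log L)^{1/2}.
\]
In the original variables, $\|\hat u_\e(\e^2t_0)\|_{L^2(|\xi|\ge L)}\gtrsim\beta^3L^{-1}(\log L)^{1/2}$. With \eqref{Kce} and \eqref{gtail}, this gives
\[
E_0(\e,1)/K_0(2\e^2)\gtrsim\beta^3(\log L)^{1/2},
\]
which tends to infinity with $j$. \qed

\subsection{Proof of Theorem \ref{thm3}: Part (ii)}

Multiplying $u_\e$ by a constant, we may take $\lambda=-\frac13$. Then $g=e^{i\gamma-it/2}Q$. We use the second order expansion in \cite[Theorem 1.5(ii) and Section 3]{BLZ}. For Schwartz data and fixed $T<T^*$, it states that
\[
u_\e-u_0=2\e^2\Re\Big(e^{i\theta}g_2+\frac\lambda8e^{3i\theta}g^3\Big)+O(\e^3)\qquad\text{in }L^\infty([0,T];L^2).
\]
Here $g_2$ solves
\[
2i\partial_tg_2-\Delta g_2+\partial_{tt}g+3\lambda\Big(g^2\bar g_2+2|g|^2g_2+\frac\lambda8|g|^4g\Big)=0,
\]
with $\Re(g_2+\frac\lambda8g^3)=\Re(ig_2+\partial_tg+\frac{3i\lambda}8g^3)=0$ at $t=0$. Letting $\theta$ run through a full period just before time $T$, we get
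\begin{equation}\label{sol}
\liminf_{\e\to0}\e^{-2}E_0(\e,T)\ge\sqrt2\,\|g_2(T)\|_{L^2}-\|Q^3\|_{L^2}.
\end{equation}

Write $g_2=e^{i\gamma-it/2}(y_1+iy_2)$ with $y_1,y_2$ real. Put $L_+=-\Delta+1-3Q^2$, $L_-=-\Delta+1-Q^2$ and $f=\frac14Q-\frac1{24}Q^5$. Then
\begin{gather*}
2\partial_ty_1=-L_-y_2,\qquad2\partial_ty_2=L_+y_1-f,\\
(y_1+iy_2)(0)=\tfrac1{24}(2e^{2i\gamma}-e^{-4i\gamma})Q^3+\tfrac14(1-e^{-2i\gamma})Q .
\end{gather*}
The ground state is linearly unstable: there are $e_0>0$ and nonzero real Schwartz functions $\cY_1,\cY_2$ with $L_+\cY_1=e_0\cY_2$ and $L_-\cY_2=-e_0\cY_1$; see \cite[Section 2]{DR}. With $(\cdot,\cdot)$ the real $L^2$ product, the function
\[
a(t):=(y_1,\cY_2)+(y_2,\cY_1)-e_0^{-1}(f,\cY_1)
\]
satisfies $2a'=e_0a$. Its initial value is a trigonometric polynomial in $\gamma$ of degree at most four. The coefficient of $\sin4\gamma$ is $\frac1{24}(Q^3,\cY_1)$.

This coefficient is not zero. Indeed, $Q$ minimizes $\|\cdot\|_{H^1}/\|\cdot\|_{L^4}$, and the second variation shows that $(L_+y,y)\ge0$ whenever $(Q^3,y)=0$. On the other hand, $L_-\ge0$ and $L_-\cY_2\ne0$, so $(L_+\cY_1,\cY_1)=-(L_-\cY_2,\cY_2)<0$.

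Hence $a(0)\ne0$ for all but at most eight values of $\gamma$. When $a(0)\ne0$, we have $\|g_2(T)\|_{L^2}\ge c\,e^{e_0T/2}-C$, and \eqref{sol} completes the proof. \qed

\begin{thebibliography}{99}

\bibitem{BLZ} W. Bao, Y. Lu, Z. Zhang, Convergence rates in the nonrelativistic limit of the cubic Klein-Gordon equation, SIAM J. Math. Anal. 56 (2024); arXiv:2304.06920.

\bibitem{BZ19} W. Bao, X. Zhao, Comparison of numerical methods for the nonlinear Klein-Gordon equation in the nonrelativistic limit regime, J. Comput. Phys. 398 (2019).

\bibitem{BL} J. Bergh, J. L\"ofstr\"om, \emph{Interpolation Spaces. An Introduction}, Springer, 1976.

\bibitem{CW} T. Cazenave, F. B. Weissler, The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$, Nonlinear Anal. 14 (1990).

\bibitem{CSSWZ} M. Chen, J. Shen, Q. Su, Y. Wu, Z. Zhao, Scattering for the radial defocusing cubic Schr\"odinger equation in $\dot H^{1/2}(\R^3)$, arXiv:2612.50887.

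\bibitem{CCT} M. Christ, J. Colliander, T. Tao, Ill-posedness for nonlinear Schr\"odinger and wave equations, arXiv:math/0311048.

\bibitem{CK} M. Christ, A. Kiselev, Maximal functions associated to filtrations, J. Funct. Anal. 179 (2001).

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$, Comm. Pure Appl. Math. 57 (2004).

\bibitem{CS} P. Constantin, J.-C. Saut, Local smoothing properties of dispersive equations, J. Amer. Math. Soc. 1 (1988).

\bibitem{DHR} T. Duyckaerts, J. Holmer, S. Roudenko, Scattering for the non-radial 3D cubic nonlinear Schr\"odinger equation, Math. Res. Lett. 15 (2008).

\bibitem{DR} T. Duyckaerts, S. Roudenko, Threshold solutions for the focusing 3D cubic Schr\"odinger equation, Rev. Mat. Iberoam. 26 (2010).

\bibitem{GO} L. Grafakos, S. Oh, The Kato-Ponce inequality, Comm. Partial Differential Equations 39 (2014).

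\bibitem{KSV} R. Killip, B. Stovall, M. Visan, Scattering for the cubic Klein-Gordon equation in two space dimensions, Trans. Amer. Math. Soc. 364 (2012).

\bibitem{KM} S. Klainerman, M. Machedon, Space-time estimates for null forms and the local existence theorem, Comm. Pure Appl. Math. 46 (1993).

\bibitem{LW} Z. Lei, Y. Wu, Non-relativistic limit for the cubic nonlinear Klein-Gordon equations, arXiv:2309.10235.

\bibitem{LLY} M. Li, Y. Li, M. Yang, The nonrelativistic limit of the 3D cubic Klein-Gordon equation via the Schr\"odinger-wave approximation, arXiv:2612.41776.

\bibitem{MNO02} S. Machihara, K. Nakanishi, T. Ozawa, Nonrelativistic limit in the energy space for nonlinear Klein-Gordon equations, Math. Ann. 322 (2002).

\bibitem{MNO03} S. Machihara, K. Nakanishi, T. Ozawa, Small global solutions and the nonrelativistic limit for the nonlinear Dirac equation, Rev. Mat. Iberoam. 19 (2003).

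\bibitem{MN02} N. Masmoudi, K. Nakanishi, From nonlinear Klein-Gordon equation to a system of coupled nonlinear Schr\"odinger equations, Math. Ann. 324 (2002).

\bibitem{Nak02} K. Nakanishi, Nonrelativistic limit of scattering theory for nonlinear Klein-Gordon equations, J. Differential Equations 180 (2002).

\bibitem{SZ20} K. Schratz, X. Zhao, On comparison of asymptotic expansion techniques for nonlinear Klein-Gordon equation in the nonrelativistic limit regime, Discrete Contin. Dyn. Syst. Ser. B 25 (2020).

\bibitem{SWZ} J. Shen, Y. Wang, H. Zheng, High-order asymptotic expansion for the nonlinear Klein-Gordon equation in the non-relativistic limit regime, arXiv:2411.13132.

\bibitem{SuZ} Q. Su, Z. Zhao, Global well-posedness and scattering for the three-dimensional defocusing cubic Schr\"odinger equation in $H^s$, $s>\frac12$, arXiv:2609.24830.

\bibitem{Tao} T. Tao, \emph{Nonlinear Dispersive Equations: Local and Global Analysis}, CBMS 106, Amer. Math. Soc., 2006.

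\end{thebibliography}

\end{document}
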